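\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\begin{document}

\title{Fermion parity distinguishes the two types of dark solitons in a spin-orbit-coupled Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two types of dark solitons have been found numerically in a one-dimensional Fermi superfluid with spin-orbit coupling and a Zeeman field, and have been attributed to two length scales, one for each Fermi surface. We prove that two types coexist in the full Bogoliubov-de Gennes equations at weak attraction, and we obtain their order parameters, densities and minigaps in closed form to leading order. In this limit both Fermi surfaces have the same coherence length, and both types have the same envelope. They differ in fermion parity, which selects Friedel oscillations at either the sum or the difference of the Fermi wave vectors. Each type consists of two solitons. The second type ends at an exact zero of an Andreev level, at a Zeeman field that tends to zero with the attraction, and it has the lower energy at large fields.
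\end{abstract}

\maketitle

\textit{Introduction.---}
A stationary dark soliton in a Fermi superfluid is a sign change of the order parameter that binds fermionic quasiparticles. These Andreev bound states (ABSs) act back on the order parameter, which therefore shows Friedel oscillations on top of a smooth envelope~\cite{Antezza}. With spin-orbit (SO) coupling and a strong Zeeman field the gas becomes topological, and the soliton carries Majorana zero modes~\cite{Xu,Liu,Zou}.

Below the topological transition there are two Fermi surfaces, with wave vectors $k_+>k_-$. In this regime Mu\~noz Mateo and Yu~\cite{MY} found numerically that two different solitons solve the Bogoliubov-de Gennes (BdG) equations for the same parameters. They associated type I with a length proportional to $k_-$, and type II with a length proportional to $k_+$. Type II appeared above a threshold field $\nu_*$, where one ABS had almost zero energy, a feature that they regarded as accidental.

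The known exact solitons belong to the Andreev approximation, in which the dispersion is linearized and rapidly oscillating terms are dropped~\cite{DHN,TLM,TN,EG}. There a real kink has zero modes that can be filled in several ways. Without SO coupling, Ren and Aleiner~\cite{RA} related even and odd fillings to solitons of spin $0$ and $1/2$, and noted that the zero modes are an artifact of the approximation. The minigap of the full equations has been estimated, and fitted numerically, to be of order $\Delta_0^2/E_F$, where $\Delta_0$ is the bulk pairing~\cite{Antezza,Liu}. To our knowledge, the coexistence of two types has not been derived, and no invariant has been found that separates them.

In this work we solve this problem at weak attraction, with error bounds and without assuming the Andreev approximation. We prove that (i) exactly four real, odd solitons lie near a single $\tanh$ profile, two of each type; (ii) the types have opposite fermion parity and oscillate with wave vectors $k_+\pm k_-$; (iii) their minigaps are of order $\Delta_0/\ln(E_F/\Delta_0)$, with explicit coefficients that also determine which type has the lower energy; and (iv) the type-II branch ends at an exact zero mode, at a field $\nu_*$ that vanishes in the weak-coupling limit.

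\textit{Model.---}
We use the zero-temperature mean-field model of Ref.~\cite{MY} on the infinite line, with attraction $g=|g_{\rm 1D}|$, SO wave vector $k_\ell>0$, Zeeman field $\nu\ge0$ and chemical potential $\mu>0$. We set $\hbar$, $\mu$ and twice the atomic mass equal to one. A spin rotation, which leaves singlet pairing unchanged, makes the single-particle Hamiltonian real:
\begin{equation}
h=p^2-1+\alpha p\,\sigma_y-\nu\sigma_z,\qquad p=-i\partial_x,\quad \alpha=2k_\ell .
\end{equation}
For a real order parameter the BdG equations are $h\mathbf u+\Delta J\mathbf v=E\mathbf u$ and $-\Delta J\mathbf u-h\mathbf v=E\mathbf v$, with $J=i\sigma_y$. In the variables $a=\mathbf u+\mathbf v$ and $b=\mathbf u-\mathbf v$ the Hamiltonian takes the chiral form~\cite{TS}
\begin{equation}
H=\begin{pmatrix}0&h-\Delta J\\ h+\Delta J&0\end{pmatrix}=h\tau_x+\Delta\Gamma,\qquad \Gamma=\sigma_y\tau_y,
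\end{equation}
where the Pauli matrices $\tau$ act on $(a,b)$. The gap equation $\Delta=-g\sum_{E>0}u_\downarrow v_\uparrow^*$ becomes
\begin{equation}
\frac4g\,\Delta(x)=\frac12\tr[\Gamma\sgn H](x,x).
\label{gap}
\end{equation}
Half the difference of its two sides is the variation of the grand potential $\mathcal E=\int\Delta^2dx/g-\frac12\sum_{E>0}E$, and this defines differences of $\mathcal E$. Up to a constant, the density is $n(x)=-\frac14\tr[\tau_x\sgn H](x,x)$.

We take the uniform solution $\Delta_0$, with density $n_0$, as the small parameter. It fixes $g$, which is of order $1/\ln(1/\Delta_0)$ [Eq.~\eqref{L} below], so all small $g$ are covered. By a soliton we mean a real, odd solution of Eq.~\eqref{gap} such that $\Delta-\Delta_0\sgn x$ is square integrable and $H$ has no zero-energy state. Profiles are compared by means of
\begin{equation}
\langle w,w'\rangle=\Delta_0^{-1}\int ww'\,dx,\qquad \|w\|^2=\langle w,w\rangle .
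\end{equation}
A function of size $\Delta_0$ over one coherence length has norm of order one.

\textit{Two Fermi surfaces and one length scale.---}
For $\nu<1$, $\det h(k)$ has four simple real zeros $\pm k_+,\pm k_-$, given by
\begin{equation}
k_\pm^2-1=\zeta_\pm=\alpha^2/2\pm W,\qquad W=\sqrt{\alpha^4/4+\alpha^2+\nu^2}.
\end{equation}
Define angles $\theta_\pm\in(0,\pi/2]$ by $S_\pm\equiv\sin\theta_\pm=\alpha k_\pm/|\zeta_\pm|$ and $\cos\theta_\pm=\nu/|\zeta_\pm|$. The null spinors at $k_\pm$ are
\begin{equation}
\eta_+=\big(\cos\tfrac{\theta_+}2,\,-i\sin\tfrac{\theta_+}2\big)^T,\qquad
\eta_-=\big(\sin\tfrac{\theta_-}2,\,i\cos\tfrac{\theta_-}2\big)^T,
\label{eta}
\end{equation}
and those at $-k_\pm$ are their complex conjugates. The indices $j,l$ will run over the four Fermi points, and $\chi_j=\eta_je^{ik_jx}$.

Since $\eta_j^\dagger\sigma_y\eta_j=-\alpha k_j/\zeta_j$, the Fermi velocities are $v_j=2k_j-\alpha^2k_j/\zeta_j=2Wk_j/|\zeta_j|$. Thus $|v_j|=v_0S_j$ with $v_0=2W/\alpha$, and the Andreev Hamiltonians are
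\begin{equation}
H_j=v_jp\,\tau_x+\Delta\,\eta_j^\dagger\Gamma\eta_j=v_j\big[p\,\tau_x\mp(\Delta/v_0)\,\tau_y\big],
\label{Hj}
\end{equation}
with the upper sign on the outer surface. The velocities $v_0S_\pm$ and the gaps $\Delta_0S_\pm$ have the same ratio. Both surfaces therefore have the coherence length
\begin{equation}
\xi=\frac{v_0}{\Delta_0}=\frac{k_+^2-k_-^2}{2k_\ell\Delta_0}.
\end{equation}
This equality reflects the vanishing sum of the roots of the zero-energy characteristic quartic, familiar from the counting of Majorana modes~\cite{Sau}. It singles out the kink $\Delta_K=\Delta_0\tanh(x/\xi)$.

\textit{Two types of solitons.---}
For $X={\rm I},{\rm II}$ define
\begin{equation}
q_{\rm I,II}=k_+\pm k_-,\qquad
\beta_{\rm I,II}=\cos\frac{\theta_+\mp\theta_-}2,\qquad
\rho_{\rm I,II}=\sin\frac{\theta_+\pm\theta_-}2,
\end{equation}
\begin{equation}
g_{\rm I}=g,\qquad g_{\rm II}=\frac g{1-r},\qquad r=\frac{2\beta_{\rm II}^2}{(S_++S_-)^2}.
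\end{equation}
Both angles decrease with $\nu$, because $\cos\theta_+=\nu/(W+\alpha^2/2)$ grows and $\tan\theta_-=\alpha k_-/\nu$ falls. Hence $r$ increases from $0$ at $\nu=0$ to $1/(1-\cos\theta_+)>1$ at $\nu=1$. It equals one at a single field $\nu_r$; for $k_\ell=0.75$, the value used in Ref.~\cite{MY}, $\nu_r\approx0.98$. We will see that for $\nu_r<\nu<1$ the uniform background itself is unstable at weak coupling.

\textbf{Theorem.} Fix $k_\ell>0$ and $\nu_1<\nu_r$. There are constants $\delta,C_1>0$ such that the following holds for all sufficiently small $\Delta_0$ and all $0\le\nu\le\nu_1$. If $\nu\ge C_1\sqrt g$, the ball $\|\Delta-\Delta_K\|\le\delta$ contains exactly four solitons, labeled by $X={\rm I},{\rm II}$ and $s=\pm1$. The two of type I exist down to $\nu=0$, where they are the only solitons in the ball. The profiles are
\begin{align}
\Delta&=\Delta_0\tanh\frac x\xi+\frac{s\,g_X\beta_X}{4\xi}\sech^2\frac x\xi\,\sin q_Xx+w_{\rm sm}+O(g^2),
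\label{profile}\\
n&=n_0-\frac{s\,\rho_X}{2\xi}\sech^2\frac x\xi\,\cos q_Xx+O(g),
\label{density}
\end{align}
with errors in the norm $\|\cdot\|$. The envelope correction $w_{\rm sm}=O(g)$ contains only wave vectors $|q|\le\Delta_0^{1/2}$. Each soliton has exactly two quasiparticle levels below $S_-\Delta_0/2$. Both have energy $\epsilon_X+O(g^2\Delta_0)$, where
\begin{equation}
\epsilon_X=\frac{g_X\beta_X^2}{12\,\xi},\qquad\text{and}\qquad
\mathcal E[\Delta]-\mathcal E[\Delta_K]=-\frac{\epsilon_X}2+O(g^2\Delta_0).
\label{minigap}
\end{equation}
Solitons of the same type have equal fermion parity, and solitons of different types have opposite parity.

The proof occupies the next five sections. We compare the exact Green function with the Andreev one, isolate the ABSs, and show that the linearized gap equation is invertible. We then solve the gap equation for each filling of the ABSs and check that the filling is consistent. The constants $c,C>0$ depend only on $k_\ell$ and $\nu_1$, and may change from line to line.

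\textit{Green function of the kink.---}
Let $E_0=S_-\Delta_0/2$, and let $z$ lie on the circle $|z|=E_0$ or on the line $z=E_0+i\omega$. We denote by $G$, $G_u$ and $G_n$ the kernels of $(H-z)^{-1}$ for $\Delta=\Delta_K$, $\Delta_0$ and $0$, respectively. The last is used only for $|\omega|\ge\Delta_0$.

Put $\tilde x=x/\xi$ and $t_x=\tanh\tilde x$. A constant rotation of the $\tau$ matrices turns $H_j$ into $S_j\Delta_0(i\tau_y\partial_{\tilde x}+t_x\tau_x)$, and turns the vertex $\eta_j^\dagger\Gamma\eta_j$ into $S_j\tau_x$. Using $\partial_{\tilde x}t=1-t^2$, one checks that in this frame $(H_j-z)^{-1}$ has the kernel
\begin{equation}
\mathcal G_j(x,y)=\mathcal G_j(y,x)^T=\frac{e^{-\lambda(\tilde x-\tilde y)}}{2|v_j|\lambda\tilde z}
\begin{pmatrix}\tilde z\\ t_x+\lambda\end{pmatrix}
\begin{pmatrix}\tilde z,& t_y-\lambda\end{pmatrix},\qquad x>y,
\label{Gj}
\end{equation}
where $\tilde z=z/(S_j\Delta_0)$ and $\lambda=\lambda_j=\sqrt{1-\tilde z^2}$. Setting $t=1$ gives the uniform gas. Since $|{\rm Re}\,\tilde z|\le1/2$, we have $|\mathcal G_j|\le Ce^{-c|z||x-y|}$.

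Returning to the original frame, define
\begin{equation}
G^A(x,y)=\sum_j\chi_j(x)\chi_j^\dagger(y)\otimes\mathcal G_j(x,y),\qquad
\phi_z(x)=\frac{e^{-c|z||x|/\sqrt{1+|z|}}}{\sqrt{1+|z|}} .
\end{equation}
We claim that, for a small fixed $z_0$,
\begin{equation}
|G|\le C\phi_z(x-y),\qquad\text{and}\qquad |G-G^A|\le C|z|\,\phi_z(x-y)\quad\text{if }|z|\le z_0,
\label{bounds}
\end{equation}
and likewise for $G_u$ and $G_n$.

To see this we reduce $H$ exactly to a first-order operator. The rational matrix $h(k)^{-1}$ vanishes at infinity and has four simple poles, so
\begin{equation}
h(k)^{-1}=\sum_j\frac{\eta_j\eta_j^\dagger}{v_j(k-k_j)},\qquad
h(k)\eta_j=(k-k_j)(k+k_j+\alpha\sigma_y)\eta_j .
\label{pf}
\end{equation}
For four two-component functions $\varphi_j$, let $T\varphi=\sum_j\chi_j\varphi_j$ and $M\varphi=\sum_jv_j^{-1}(p+k_j+\alpha\sigma_y)\chi_j\varphi_j$. Let $\mathsf v={\rm diag}(v_j\tau_x)$. Equation~\eqref{pf} gives $h\tau_xT=M\mathsf vp$ and $MT^\dagger=1$. With $V=\Delta\Gamma-z$ it follows that
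\begin{equation}
(H-z)T=MD,\qquad D=\mathsf vp+T^\dagger VT .
\label{exact}
\end{equation}
If $D$ is invertible, $TD^{-1}T^\dagger$ is a right inverse of $H-z$. It is then the resolvent, because $H$ is self-adjoint.

The diagonal blocks of $D$ form $D^A=\bigoplus_j(H_j-z)$. The remaining blocks oscillate, and one standard averaging step removes them. Put $Q_{jj}=0$ and $Q_{jl}=\tau_x\chi_j^\dagger V\chi_l/[v_j(k_j-k_l)]$. When $\mathsf vp$ acts on the phase of $Q_{jl}$, it cancels $\chi_j^\dagger V\chi_l$. Therefore
\begin{equation}
D(1+Q)=(1+\mathsf vQ\mathsf v^{-1})(D^A+B),
\label{avg}
\end{equation}
where $Q$ and $B$ are multiplication operators with $|Q|\le C|V|\le C|z|$ and $|B|\le C(|V|^2+|\Delta'|)\le C|z|^2$.

In the Neumann series for $(D^A+B)^{-1}$, measured with half the decay rate of $\mathcal G_j$, each order gains a factor $C|z|$. This proves Eq.~\eqref{bounds} for $|z|\le z_0$. For $|z|\ge z_0$, the symbol of $G_n$ is bounded by $C/(|k|^2+|z|)$ in the strip $|{\rm Im}\,k|\le c|z|^{1/2}$. Shifting the Fourier contour gives the bound on $G_n$, and the Born series in $\Delta$ gives it for $G$ and $G_u$.

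We will often use
\begin{equation}
\int\phi_z\,dx\le\frac C{|z|},\qquad \int\phi_z^2\,dx\le\frac C{|z|\sqrt{1+|z|}},\qquad \int|x|\,\phi_z^2\,dx\le\frac C{|z|^2}.
\label{ints}
\end{equation}
By the resolvent identity, any two of $G,G_u,G_n$ differ by at most $C(\Delta_0/|z|)\phi_z$. The first Born approximation about $G_n$ has an error of at most $C(\Delta_0/|z|)^2\phi_z$.

\textit{Andreev bound states.---}
Write $\Delta=\Delta_K+w$, with $w$ real and odd and $\|w\|\le\delta$. Equation~\eqref{ints} bounds the Hilbert-Schmidt norm
\begin{equation}
\|w\Gamma G\|_{\rm HS}\le C(\Delta_0/|z|)^{1/2}\|w\| .
\label{HS}
\end{equation}
For small $\delta$ the resolvent $G_w=G(1+w\Gamma G)^{-1}$ is thus a convergent power series. So is the projector $P[w]=-\oint G_w\,dz/2\pi i$ on the states with $|E|<E_0$. Its term of order $k$ is bounded by $C(C\|w\|)^k$ on $L^2$, and by $\Delta_0^{1/2}$ times this from $L^2$ to $L^\infty$.

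The projector is real. It commutes with $\tau_z$ and with the reflection $\mathcal I\psi(x)=\sigma_z\psi(-x)$. Each $H_j$ has one zero mode, $(2\xi)^{-1/2}\sech\tilde x$, which lies in the $a$ component on the outer surface and in the $b$ component on the inner one. By Eq.~\eqref{bounds}, $P[0]$ is within $O(\Delta_0)$ of the projector on
\begin{equation}
\{a_1^0,\,a_2^0,\,b_1^0,\,b_2^0\}=\xi^{-1/2}\sech\tilde x\;\{{\rm Re}\,\chi_+,\ {\rm Im}\,\chi_+,\ {\rm Re}\,\chi_-,\ -{\rm Im}\,\chi_-\}.
\end{equation}
The index $m=1$ marks states even under $\mathcal I$, and $m=2$ odd ones. Hence $P[w]$ has rank one in each of the four sectors of $(\tau_z,\mathcal I)$. For the uniform gas the same argument gives $P=0$.

Let $a_m,b_m$ be the normalized images of $a_m^0,b_m^0$ under $P[w]$, and define $e_m$ and $f_m$ by
\begin{equation}
(h+\Delta J)a_m=e_m[w]\,b_m,\qquad f_m[w](x)=b_m^T(x)Ja_m(x).
\end{equation}
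The ABS energies are $|e_1|$ and $|e_2|$, and the signs of the $e_m$ will label the solitons. The functions $f_m$ are odd. The bounds on $P[w]$ show that $f_m[w]$ and its first two derivatives in $w$ are uniformly bounded in $\|\cdot\|$. By the Hellmann-Feynman theorem, the derivative of $e_m$ along $w'$ is $\Delta_0\langle f_m,w'\rangle$. Equation~\eqref{eta} gives $\eta_-^TJ\eta_+=-i\beta_{\rm I}$ and $\eta_-^\dagger J\eta_+=i\beta_{\rm II}$, so
\begin{equation}
f_{1,2}[0]=\tfrac12(\Phi_{\rm I}\mp\Phi_{\rm II})+O(\Delta_0),\qquad
\Phi_X=\frac{\beta_X}\xi\sech^2\tilde x\,\sin q_Xx .
\label{f0}
\end{equation}

A smooth deformation barely moves these levels. Suppose that $w$ contains only wave vectors $|q|\le K\Delta_0$, so that its $k$th derivative is at most $C_K\Delta_0^{k+1}$. Each $H_j$ still has a zero mode $\varphi_j\propto\exp(-\int_0^x\Delta/v_0)$. Equations~\eqref{exact} and \eqref{avg} hold at $z=0$, with $|Q|\le C_K\Delta_0$ and $|B|,|B'|\le C_K\Delta_0^2$. The four vectors $T(1+Q)\varphi_j$ are asymptotically orthonormal, and $H$ maps them to vectors of $L^2$ norm at most $C_K\Delta_0^2$. Hence
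\begin{equation}
|e_m[w]|\le C_K\Delta_0^2\qquad\text{for such }w,\text{ including }w=0.
\label{quasi}
\end{equation}

We now separate the ABSs in the gap equation. We have $\sgn H=\sgn(H-E_0)+P+P\sgn H$, with $\sgn(H-E_0)=\int G_w\,d\omega/\pi$ and $\tr[\Gamma P](x,x)=0$. Equation~\eqref{gap} therefore reads
\begin{equation}
\frac4g\Delta(x)=\int\frac{d\omega}{2\pi}\tr\Gamma G_w(x,x)+\sum_ms_mf_m[w](x),\qquad s_m=\sgn e_m .
\label{split}
\end{equation}
The integral converges because $\tr\Gamma G_n=0$. For the uniform gas,
\begin{equation}
\frac4g\Delta_0=\int\frac{d\omega}{2\pi}\tr\Gamma G_u(x,x).
\label{bulk}
\end{equation}

For the moment we prescribe the signs $s_m$, and we call $(s_1,s_2)=(s,s)$ type I and $(-s,s)$ type II. By Eq.~\eqref{f0}, $\sum_ms_mf_m[0]=s\Phi_X+O(\Delta_0)$: each filling drives just one of the two Friedel waves. Expanding Eq.~\eqref{split} in $w$ gives
\begin{equation}
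\mathcal Lw=s\Phi_X+R+\mathcal N(w),\qquad \mathcal L=\frac4g-\mathcal X-\sum_ms_m\mathcal Y_m .
\label{main}
\end{equation}
Here $R$ is independent of $w$, $\mathcal Y_m$ is the derivative of $f_m$ at $w=0$, and
\begin{equation}
\mathcal X(x,y)=-\int\frac{d\omega}{2\pi}\tr[\Gamma G(x,y)\Gamma G(y,x)].
\label{X}
\end{equation}

The nonlinear remainder $\mathcal N$ is uniformly small. Paired with a test function, the term of order $k\ge2$ in $G_w$ is a trace of $k+1$ factors of the form \eqref{HS}, and $\Delta_0^{-1}\int(\Delta_0/|z|)^{(k+1)/2}d\omega\le C^k$. Together with the bounds on $f_m$, this gives $\mathcal N(0)=0$ and
\begin{equation}
\|\mathcal N(w)-\mathcal N(w')\|\le C(\|w\|+\|w'\|)\,\|w-w'\| .
\label{N}
\end{equation}

To bound $R$, note that up to the $O(\Delta_0)$ term above it equals $\int R_z\,d\omega/2\pi$, where $R_z(x)=\tr\Gamma[G-t_xG_u](x,x)$. Equation~\eqref{Gj} gives
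\begin{equation}
\tr\Gamma G^A(x,x)=t_x\sum_j\frac1{v_0\lambda_j},
\label{diag}
\end{equation}
so the Andreev parts cancel and $|R_z|\le C|z|$ for $|z|\le z_0$. The first Born term of $R_z$ involves only $|\Delta_K(y)-\Delta_K(x)|\le C\Delta_0^2|x-y|$, so Eq.~\eqref{ints} also gives $|R_z|\le C\Delta_0^2/|z|^2$. Splitting the integral at $|\omega|=\Delta_0^{2/3}$ bounds it by $C\Delta_0^{4/3}$ at every $x$.

For $x>0$, the resolvent identity between $G$ and $G_u$, with $1-t_y\le2e^{-c\Delta_0y}$, bounds the same integral by $C\Delta_0\ln(1/\Delta_0)e^{-c\Delta_0x}$. As $R$ is odd, the two bounds combine to give
\begin{equation}
\|R\|\le C\Delta_0^{1/4}.
\label{R}
\end{equation}

\textit{Stiffness of the kink.---}
We next show that $\mathcal L\ge c$ on odd functions. Replacing $G$ by $G_u$ in Eq.~\eqref{X} changes $\mathcal X$ by an operator of norm at most $C\int\Delta_0|z|^{-2}d\omega\le C$. Thus
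\begin{equation}
\mathcal L=L(p)+\mathcal B,\qquad \|\mathcal B\|\le C,
\label{LB}
\end{equation}
where $L(q)$ is the stiffness of the uniform gas against amplitude modulations.

Only the range $\Delta_0<|\omega|<z_0/2$ contributes more than $O(1)$ to $\mathcal X$ and to $4/g$. In this range both reduce to the normal-state bubble $\Pi(x-y)=-\tr[\Gamma G_n(x,y)\Gamma G_n(y,x)]$, which we may replace by its Andreev form at $z=i\omega$. The errors are at most $C(|z|+\Delta_0/|z|)\phi_z^2$, and they integrate to $O(1)$. The kernel of $(vp-i\omega)^{-1}$ is $i\sgn(\omega)e^{-|\omega x/v|}/|v|$ for $\omega vx>0$ and zero otherwise. Since $\Gamma$ reverses $\tau_x$,
\begin{equation}
\Pi^A(x)=\sum_{v_jv_l>0}\frac{|\eta_j^\dagger\sigma_y\eta_l|^2}{v_jv_l}\,
e^{i(k_j-k_l)x-|\omega x|(1/|v_j|+1/|v_l|)} .
\end{equation}

Let $\Lambda(q)=\ln[1+1/(\Delta_0+|q|)]$. After the Fourier transform and the $\omega$ integral, the pair $(j,l)$ contributes $2|\eta_j^\dagger\sigma_y\eta_l|^2\Lambda(q-k_j+k_l)/[\pi(|v_j|+|v_l|)]+O(1)$. The matrix element has modulus $S_j$ for $j=l$ and $\beta_{\rm II}$ for $j\ne l$. With $N_0=2(S_++S_-)/\pi v_0$ we obtain
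\begin{equation}
\frac4g=N_0\Lambda(0)+O(1),\qquad
L(q)=N_0\big[\Lambda(0)-\Lambda(q)-r\Lambda(|q|-q_{\rm II})\big]+O(1),
\label{L}
\end{equation}
uniformly in $q$.

For $r>1$, $L(q_{\rm II})$ is negative at weak coupling. This is the instability toward interband Fulde-Ferrell-Larkin-Ovchinnikov pairing, whose competition with uniform pairing is known from numerical work~\cite{Qu,Liang}. For $r<1$, Eq.~\eqref{L} and $|\Lambda(q)-\Lambda(q')|\le\ln(1+|q-q'|/\Delta_0)$ give
\begin{equation}
L(q)\ge c\ln\Big[1+\frac{\min(|q|,1)}{\Delta_0}\Big]-C,\qquad
\big\|[L(p)-4/g_X]\Phi_X\big\|\le C .
\label{Lbounds}
\end{equation}
The second bound uses the exponential decay of the Fourier transform of $\Phi_X$ in $\big||q|-q_X\big|/\Delta_0$.

At long wavelengths we need more than Eq.~\eqref{Lbounds}. Fix $K\ge1$, and let $w$ be odd, with $\|w\|=1$ and wave vectors $|q|\le K\Delta_0$. For small $\kappa$, Taylor's formula gives
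\begin{equation}
e_m[\kappa w]+e_m[-\kappa w]-2e_m[0]=\Delta_0\kappa^2\langle w,\mathcal Y_mw\rangle+O(\Delta_0\kappa^3).
\end{equation}
Taking $\kappa=\Delta_0^{1/3}$ and using Eq.~\eqref{quasi}, we get $|\langle w,\mathcal Y_mw\rangle|\le C_K\Delta_0^{1/3}$.

Next we write $\langle w,(4/g-\mathcal X)w\rangle$ as a single $\omega$ integral, by Eqs.~\eqref{bulk} and \eqref{X}. For $|\omega|>\Delta_0^{2/3}$ the integrand is $\langle w,[\hat\Pi(0)-\hat\Pi(p)]w\rangle+O(\Delta_0/|z|^2)$, where the hat denotes the Fourier transform. By Eq.~\eqref{ints} this is $O(K\Delta_0/|z|^2)$. For smaller $|\omega|$ we insert the Andreev kernels, with error $O(|z|/\Delta_0)$. A term with $j\ne l$ carries the phase $e^{i(k_j-k_l)(x-y)}$. Its amplitude has a bounded jump at $x=y$, and elsewhere a derivative of at most $C|z|\phi_z$, so one integration by parts bounds the term by $CK$. All these contributions integrate to $O(K\Delta_0^{1/3})$.

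By Eqs.~\eqref{Gj} and \eqref{diag}, each term with $j=l$ equals $\langle w,(\lambda^{-1}-\mathcal K_\lambda)w\rangle/(v_0\Delta_0)$. Here $\mathcal K_\lambda$ acts in the variable $\tilde x$ and has the symmetric kernel
\begin{equation}
\mathcal K_\lambda(x,y)=\Big(1+\frac{t_x}\lambda\Big)\Big(1-\frac{t_y}\lambda\Big)e^{-2\lambda(\tilde x-\tilde y)},\qquad x>y .
\end{equation}
This term is analytic for $|{\rm Re}\,\tilde z|<1$, and it is again $O(K\Delta_0/|z|^2)$ at large $|z|$. We may therefore extend its integral to all $\omega$ and shift the contour to $\tilde z=i\tilde\omega$. The result is
\begin{equation}
\langle w,\mathcal Lw\rangle=\frac{N_0}2\int d\tilde\omega\,\langle w,(\lambda^{-1}-\mathcal K_\lambda)w\rangle+O(C_K\Delta_0^{1/3}),\qquad \lambda=\sqrt{1+\tilde\omega^2}.
\label{slow}
\end{equation}

The kernel $\mathcal K_\lambda$ is now positive. With $t'=\sech^2\tilde x$, the identity $\partial_{\tilde x}(e^{\pm2\lambda\tilde x}t')=2(\pm\lambda-t)e^{\pm2\lambda\tilde x}t'$ gives $\mathcal K_\lambda t'=t'/\lambda$. Consequently
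\begin{equation}
\int w\,(\lambda^{-1}-\mathcal K_\lambda)w\,d\tilde x
=\frac12\iint\mathcal K_\lambda(x,y)\,t'_xt'_y\Big[\frac{w(x)}{t'_x}-\frac{w(y)}{t'_y}\Big]^2d\tilde x\,d\tilde y ,
\end{equation}
which vanishes only for the even translation mode $w\propto t'$.

Moreover, $\mathcal K_\lambda$ differs from $(1-\lambda^{-2})e^{-2\lambda|\tilde x-\tilde y|}$ by at most $2\sech\tilde x\sech\tilde y$, a Hilbert-Schmidt kernel. Its essential spectrum thus ends at $\lambda^{-1}-\lambda^{-3}$. For every $\lambda\ge1$, the operator $\lambda^{-1}-\mathcal K_\lambda$ therefore has a strictly positive lower bound on odd functions. The main term of Eq.~\eqref{slow} is then at least some $c_0>0$, independent of $K$.

Finally, split an arbitrary odd $w$ into its parts $w_<$ and $w_>$ with wave vectors below and above $K\Delta_0$. Equations~\eqref{LB}, \eqref{Lbounds} and \eqref{slow} give
\begin{equation}
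\langle w,\mathcal Lw\rangle\ge(c_0-C_K\Delta_0^{1/3})\|w_<\|^2-2C\|w_<\|\|w_>\|+(c\ln K-C)\|w_>\|^2 .
\end{equation}
Choosing first $K$ large and then $\Delta_0$ small, we obtain $\mathcal L\ge c_0/2$.

\textit{Self-consistent solutions.---}
Put $w_X=sg_X\Phi_X/4$. Equations~\eqref{LB} and \eqref{Lbounds} give $\mathcal Lw_X=s\Phi_X+O(g)$. With Eq.~\eqref{R}, this implies $\|\mathcal L^{-1}(s\Phi_X+R)\|\le Cg$. By Eq.~\eqref{N}, the map
\begin{equation}
w\mapsto\mathcal L^{-1}[s\Phi_X+R+\mathcal N(w)]
\end{equation}
is a contraction of the ball $\|w\|\le\delta$, if we choose first $\delta$ and then $\Delta_0$ small. For each of the four sign choices, Eq.~\eqref{main} therefore has exactly one solution in the ball, and it obeys $\|w\|\le Cg$. Every soliton in the ball has definite signs $s_m$, so there are at most four.

Inserting $\|w\|\le Cg$ into Eq.~\eqref{main} yields $L(p)w=s\Phi_X+O(g)$, and hence $L(p)(w-w_X)=O(g)$. For $|q|>\Delta_0^{1/2}$ we have $L(q)\ge c/g$, so this part of $w-w_X$ is $O(g^2)$. This proves Eq.~\eqref{profile}.

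It remains to check the signs. The overlaps of $\Phi_{\rm I}$ and $\Phi_{\rm II}$ with each other and with $w_{\rm sm}$ are exponentially small in $1/\Delta_0$. To the same accuracy, $\int\Phi_X^2dx=2\beta_X^2/3\xi$. We insert Eqs.~\eqref{f0} and \eqref{quasi} into $e_m[w]=e_m[0]+\Delta_0\langle f_m[0],w\rangle+O(g^2\Delta_0)$ and find
\begin{equation}
s_me_m=\frac{g_X}8\int\Phi_X^2\,dx+O(g^2\Delta_0)=\epsilon_X+O(g^2\Delta_0),\qquad m=1,2 .
\label{signs}
\end{equation}
Now $\beta_{\rm I}^2\ge1/2$, while $\beta_{\rm II}\ge\beta_{\rm I}\beta_{\rm II}=(\cos\theta_++\cos\theta_-)/2\ge c\nu$. Thus $s_me_m>0$ always holds for type I, and it holds for type II when $\nu\ge C_1\sqrt g$. These solutions satisfy the original gap equation. Physically, each filling generates the Friedel wave that makes that filling the quasiparticle vacuum.

For the energy we integrate the variation of $\mathcal E$ from $0$ to $w$:
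\begin{equation}
\mathcal E[\Delta]-\mathcal E[\Delta_K]=\frac{\Delta_0}4\langle w,L(p)w\rangle-\frac{|e_1|+|e_2|}2+O(g^2\Delta_0).
\end{equation}
Since $L(p)w=s\Phi_X+O(g)$, the first term is $\epsilon_X/2+O(g^2\Delta_0)$. This proves Eq.~\eqref{minigap}.

The ABSs contribute $-\frac12\sum_ms_mb_m^Ta_m$ to the density. With $\eta_-^T\eta_+=\rho_{\rm I}$ and $\eta_-^\dagger\eta_+=-\rho_{\rm II}$, this is the modulation in Eq.~\eqref{density}, up to $O(g)$. The rest of $n-n_0$ is $-\int\tr\tau_x[G_w-G_u](x,x)\,d\omega/4\pi$. At $w=0$ its Andreev part vanishes, since the antisymmetric part of Eq.~\eqref{Gj} at $x=y$ is independent of $t$. Its first Born term vanishes too, since $\tr[\tau_xG_n\Gamma G_n]=0$. The proof of Eq.~\eqref{R} then bounds it by $C\Delta_0^{1/4}$. The same trace identity bounds the term linear in $w$ by $C\|w\|\int\Delta_0|z|^{-2}d\omega\le Cg$. Higher orders are bounded as in Eq.~\eqref{N}, and Eq.~\eqref{density} follows.

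\textit{Fermion parity and the non-topological zero mode.---}
Bogoliubov vacua whose spectral projectors differ by a Hilbert-Schmidt operator belong to one Fock space, and their fermion parity is constant along paths that are continuous in that norm~\cite{Araki}. For prescribed signs, the vacuum is described by
\begin{equation}
\sgn(H-E_0)+P+\sum_ms_m\big(|a_m\rangle\langle b_m|+|b_m\rangle\langle a_m|\big).
\end{equation}
This operator is Hilbert-Schmidt continuous in $w$, because $\|G_w-G_{w'}\|_{\rm HS}\le C\Delta_0^{1/2}|z|^{-3/2}\|w-w'\|$ is integrable in $\omega$. The parity therefore does not depend on $w$. Reversing one $s_m$ at fixed $w$ adds one quasiparticle. So the parity equals $s_1s_2$ up to a common sign, and it is opposite for the two types.

At $\nu=0$, $J$ commutes with $h+\Delta J$ and anticommutes with $\mathcal I$. It maps $a_1$ to $\pm a_2$ and $b_1$ to $\pm b_2$, with signs that are constant on the ball. Hence $e_2=\pm e_1$ identically, and Eq.~\eqref{signs} for type I selects $e_2=e_1$. Opposite signs are then impossible, so type II is absent. This completes the proof of the theorem.

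The threshold follows from the same construction. At fixed $\Delta_0$, the fixed point with type-II signs exists for all $0\le\nu\le\nu_1$ and depends continuously on $\nu$. The quantity $\min_ms_me_m$ is positive for $\nu\ge C_1\sqrt g$ and is not positive at $\nu=0$. Its largest zero $\nu_*$ thus satisfies
\begin{equation}
0\le\nu_*\le C_1\sqrt g .
\end{equation}
The type-II soliton exists for $\nu_*<\nu\le\nu_1$, and at $\nu_*$ one ABS has exactly zero energy. The vanishing minigap is therefore required, since it marks the point where this parity ceases to be that of the unique vacuum. Parity crossings of this kind are known in wires and junctions with an imposed order parameter~\cite{Kitaev,Cayao}.

The computations of Ref.~\cite{MY} have $\Delta_0$ comparable to $\mu$, so the identification of their types with ours rests on qualitative agreement. Besides the behavior at $\nu_*$, two features agree. First, our ABSs are $\mathbf u,\mathbf v=(a_m\pm s_mb_m)/2$. A change of type exchanges particle and hole amplitudes in one ABS and leaves the other unchanged to leading order, as was observed there. Second, at their values $k_\ell=0.75$ and $\nu=0.53$, our formulas give $\beta_{\rm I}\approx0.97$, $\beta_{\rm II}\approx0.42$, $r\approx0.12$, $\rho_{\rm I}\approx0.91$ and $\rho_{\rm II}\approx0.26$. Type II thus has weaker Friedel oscillations and a much shallower density dip, as reported. The different widths found at strong pairing do not contradict the theorem, in which the envelopes may differ at relative order $g$.

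\textit{Conclusion.---}
We have proved that two types of dark solitons coexist in a weakly attractive SO-coupled Fermi gas, for every fixed Zeeman field between zero and the instability of the uniform background. Their coexistence does not require two length scales. They are the two parity sectors of the soliton core, and they can be told apart by the wave vector $k_+\pm k_-$ of the density modulation. In each type, one soliton has a minimum of this modulation at its center and the other has a maximum.

Equation~\eqref{minigap} has two further consequences. The ratio $\epsilon_{\rm II}/\epsilon_{\rm I}$ grows from zero at $\nu=0$ to infinity at $\nu_r$. Type II therefore has the lower energy once $\beta_{\rm II}^2/\beta_{\rm I}^2+r>1$, which for $k_\ell=0.75$ happens above $\nu\approx0.86\,\mu$. At $\nu=0$ the minigap is, in physical units, $|g_{\rm 1D}|\Delta_0/12\hbar v_F$ to leading order. This is parametrically larger than $\Delta_0^2/E_F$, so the quadratic law fitted in Ref.~\cite{Liu} cannot persist to arbitrarily weak coupling in one dimension.

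Our results concern real, odd mean-field profiles near the kink. They do not decide whether $\nu_*$ is strictly positive at weak coupling, and they do not address dynamical stability or the passage through the topological transition.

\end{document}
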